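\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\XX}{\mathbb X}

\begin{document}

\title{Quantum Markov chains: splitting rules for the return to an arbitrary subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"unbaum, Lardizabal and Vel\'azquez obtained splitting rules for the monitored return of a quantum Markov chain to a sum of sites, and left open the case of a general subspace. We solve this problem for arbitrary quantum channels, with no restriction on dimensions. The decomposition rules for return probabilities and expected return times hold unchanged. The factorization rules fail as they stand, but they hold frequency by frequency, thanks to a Schur function built out of first-return amplitudes. Interference can make the expected return time infinite although both factors are positive recurrent. We find the optimal constant controlling this effect, and a necessary and sufficient condition on the return time distributions which excludes it. We also show that the full first-return function of a channel, stated by those authors to be a Schur function, need not be contractive or even bounded, and we determine its exact maximal growth.
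\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with monitored recurrence for quantum Markov chains \cite{gudder} and, more generally, for iterated quantum channels. After each step one measures whether the system lies in a prescribed subspace $\HH_0$. The quantities of interest are the probability $\pi$ that the answer is eventually positive, and the expected number $\tau$ of steps until this happens.

For a unitary evolution, the first-return amplitudes are the Taylor coefficients of a Schur function \cite{GVWW,BGVW}. This function factorizes when the evolution is a product of two unitaries overlapping on $\HH_0$ \cite{CGVWW}. Gr\"unbaum and Vel\'azquez \cite{GV} extended such splittings to the first-return functions (FR-functions) of operators on Banach spaces, and drew their consequences for random walks and unitary walks.

The theory for open systems is due to Gr\"unbaum, Lardizabal and Vel\'azquez \cite{GLV}, whose results we quote from the arXiv version. Their Theorem 2.1 states that the FR-function $f$ of a channel is a Schur function for the trace norm. Their Theorems 3.2 and 3.4 concern chains made of a left and a right subsystem which overlap on a \emph{sum of sites} $\HH_0$. If the evolution decomposes as a sum, then
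\begin{equation}\label{eq:GLVdec}
\pi(\rho)=\pi_L(\rho)+\pi_R(\rho)-1,\qquad \tau(\rho)=\tau_L(\rho)+\tau_R(\rho)-1 .
\end{equation}
If it factorizes, and $\sigma$ is the state in which the right subsystem returns, then
\begin{equation}\label{eq:GLVfac}
\pi(\rho)=\pi_L(\sigma)\,\pi_R(\rho),\qquad \tau(\rho)=\tau_L(\sigma)+\tau_R(\rho)-1,
\end{equation}
where the second identity assumes that the left subsystem is recurrent. In both cases, positive recurrence passes from the parts to the whole.

For a sum of sites there are no coherences between $\HH_0$ and $\HH_0^\perp$. The general case, where they are present, is left open at the beginning of \cite[Sect.~3]{GLV}. Recent work on first-return maps \cite{PGT} also builds them from the block diagonal part of the channel. We know of no splitting rules for open systems which take these coherences into account, and our purpose is to provide them.

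We first revisit the Schur property. It holds for the part of $f$ which governs $\pi$ and $\tau$, but not for $f$ itself, whose optimal bound is
$$
\|f(z)\|\le\frac{2}{\sqrt{(1-|z|)(3+|z|)}}
$$
(Theorem~\ref{thm:sharp}). We then introduce a Schur function which does retain the relevant coherences, and which is inner exactly when $\HH_0$ is recurrent (Theorem~\ref{thm:schur}).

Next we obtain the splitting rules for an arbitrary subspace. The rules \eqref{eq:GLVdec} remain valid (Theorem~\ref{thm:dec}). The rules \eqref{eq:GLVfac} already fail for a qutrit, and have to be replaced by averages over the unit circle,
$$
\pi(\rho)=\int\pi_L^\zeta(\sigma_\zeta)\,d\zeta,\qquad
\tau(\rho)=\tau_R(\rho)+\int d_L^\zeta(\sigma_\zeta)\,d\zeta ,
$$
the second one again for a recurrent left subsystem (Theorem~\ref{thm:fac}). Here $\sigma_\zeta$ depends only on the right subsystem, while the functionals $\pi_L^\zeta$ and $d_L^\zeta$ depend only on the left one and average to $\pi_L$ and $\tau_L-1$. The factorizations for sums of sites and for unitaries are the two extreme cases of this result.

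Finally, we decide when a factorization preserves positive recurrence. It does so for finite-dimensional overlaps in chains with finite-dimensional sites, but not in general, even if $\dim\HH_0=1$. Theorem~\ref{thm:kappa} gives the optimal bound for $\tau$ and characterizes the right subsystems which are always safe. Theorem~\ref{thm:laws} gives the exact condition in terms of the distributions of the two return times. In particular, moments of types $n\log^an$ on the left and $n\log^bn$ on the right suffice iff $a+b\ge1$ and $(a,b)\ne(0,1)$.

The paper is organized as follows. The remainder of this section fixes the notation. Section~\ref{sec:schur} is devoted to Schur functions, Section~\ref{sec:split} to the splitting rules, and Section~\ref{sec:pos} to positive recurrence. We take factorizations as given, and do not extend the criterion for their existence in \cite[Thm.~4.3]{GLV}.

\subsection{Preliminaries: channels, TOMs and return times}

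Hilbert spaces are separable and subspaces are closed. We write $\II(\HH)$ for the trace-class operators on $\HH$, $\DD(\HH)$ for the states, and $\rho_\psi=|\psi\rangle\langle\psi|$. If $\HH_0\subset\HH$, we regard $\II(\HH_0)$ as a subspace of $\II(\HH)$. A {\bf channel} is a map $\Phi=\sum_{i\ge0}B_i\cdot B_i^*$ with $\sum_iB_i^*B_i=I$. By the Russo--Dye theorem \cite[Cor.~2.9]{paulsen}, applied to the dual map, every positive trace non-increasing map on $\II(\HH)$ is a contraction.

A quantum Markov chain lives on an orthogonal sum of {\bf sites}. It is driven by a {\bf transition operator matrix} (TOM), that is, a matrix of completely positive maps between sites with trace preserving column sums. A TOM acts on the operators which are block diagonal with respect to the sites, and its states are understood to be block diagonal. A subspace is {\bf admissible} if its orthogonal projection is block diagonal. A channel is thus a TOM with one site, for which every subspace is admissible. We state the results for channels and explain how they apply to TOMs.

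Let $P$ be the orthogonal projection onto $\HH_0\ne\{0\}$, and put $Q=I-P$, $\PP=P\cdot P$, $\QQ=Q\cdot Q$ and $\mathbb A_n=\PP\Phi(\QQ\Phi)^{n-1}\PP$. For $\rho\in\DD(\HH_0)$, the {\bf first-return} and {\bf survival probabilities} are
$$
\pi_n(\rho)=\Tr\mathbb A_n(\rho),\qquad s_n(\rho)=\Tr(\QQ\Phi)^n(\rho)=1-\sum_{k\le n}\pi_k(\rho).
$$
The {\bf return probability} and the {\bf expected return time} are
$$
\pi(\rho)=\sum_{n\ge1}\pi_n(\rho),\qquad \tau(\rho)=\sum_{n\ge0}s_n(\rho).
$$
Hence $\tau=\sum_nn\pi_n$ if $\pi=1$, and $\tau=\infty$ otherwise. These functionals are extended by homogeneity to positive operators, and we write $\pi(\psi)$ for $\pi(\rho_\psi)$.

The subspace $\HH_0$ is {\bf recurrent} if $\pi=1$ on $\DD(\HH_0)$, and {\bf positive recurrent} if $\tau<\infty$ on $\DD(\HH_0)$. The latter is equivalent to
$$
T:=\sup_{\rho\in\DD(\HH_0)}\tau(\rho)<\infty,
$$
because $\tau(\rho_j)\ge2^j$ for all $j\geq1$ would give $\tau(\sum_j2^{-j}\rho_j)=\infty$.

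We denote by $\mathbb D$ the open unit disk, by $d\zeta$ the normalized Lebesgue measure on the unit circle, and by $\hat y_n$ the Taylor coefficients of a function $y$. A {\bf Schur function} is an analytic function on $\mathbb D$ whose values are contractions. We use the following facts \cite[Ch.~V]{SF}. A Hilbert space valued function $y\in H^2$ has radial limits a.e., and $\|y\|^2=\sum_n\|\hat y_n\|^2=\int\|y(\zeta)\|^2d\zeta$. A bounded analytic function whose values are operators between Hilbert spaces has strong radial limits a.e. It is {\bf inner} if these limits are isometries, and then it multiplies $H^2$ isometrically.

\section{Recurrence and Schur functions}\label{sec:schur}

Two generating functions are attached to $\HH_0$ in \cite{GLV}:
$$
f(z)=(I-\QQ)\Phi(I-z\QQ\Phi)^{-1}(I-\QQ),\qquad
\FF(z)=\PP f(z)\PP=\sum_{n\ge1}z^{n-1}\mathbb A_n .
$$
The proof of \cite[Thm.~2.1]{GLV} treats $I-\QQ$ as a positive map. This map keeps the off-diagonal blocks of a state while deleting a diagonal one, so in general it is not positive. The correct statement is the following one, which needs no complete positivity.

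\begin{theorem}\label{thm:sharp}
Let $\Phi$ be any contraction on $\II(\HH)$, for instance a positive trace non-increasing map.
\begin{itemize}
\item[a)] $\FF$ is a Schur function.
\item[b)] If $|z|=r<1$, then $\|f(z)\|\le C_r:=2/\sqrt{(1-r)(3+r)}$.
\item[c)] For each $r\in[0,1)$ there is a qubit channel with $\|f(r)\|=C_r>1$. There is also a TOM with two-dimensional sites and an admissible subspace such that $\|f(r)\|=C_r$ for all $r\in[0,1)$.
\end{itemize}
\end{theorem}

\begin{proof}
Given $\rho\in\II(\HH)$, let $\omega_n=\Phi(\QQ\Phi)^{n-1}(\rho)$. Then $\|\omega_1\|_1\le\|\rho\|_1$ and $\|\omega_{n+1}\|_1\le\|\QQ\omega_n\|_1$.

Since $\PP+\QQ$ is a channel, $\|\PP\omega\|_1+\|\QQ\omega\|_1\le\|\omega\|_1$. Therefore $\|\PP\omega_n\|_1\le\|\omega_n\|_1-\|\omega_{n+1}\|_1$, and summing over $n$ proves a).

For b) we claim that
\begin{equation}\label{eq:key}
\|(I-\QQ)\omega\|_1+rC_r\|\QQ\omega\|_1\le C_r\|\omega\|_1,\qquad\omega\in\II(\HH).
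\end{equation}
The left side is a continuous seminorm. By the singular value decomposition it is thus enough to take $\omega=|\psi\rangle\langle\phi|$ with unit vectors $\psi,\phi$. Write $\|Q\psi\|=\sin\theta$ and $\|Q\phi\|=\sin\theta'$ with $\theta,\theta'\in[0,\pi/2]$, so that $s:=\|\QQ\omega\|_1=\sin\theta\sin\theta'$. The operator $(I-\QQ)\omega$ has the trace norm of
$$
\begin{bmatrix}\cos\theta\cos\theta'&\cos\theta\sin\theta'\\ \sin\theta\cos\theta'&0\end{bmatrix}.
$$
For a $2\times2$ matrix, $\|\cdot\|_1^2=\|\cdot\|_2^2+2|\det|$. As $\cos\theta\cos\theta'\le1-s$, we get
$$
\|(I-\QQ)\omega\|_1^2=1-s^2+2s\cos\theta\cos\theta'\le(1-s)(1+3s).
$$
Applying the inequality of the means to $4(1-rs)=(3+r)(1-s)+(1-r)(1+3s)$ gives
\begin{equation}\label{eq:amgm}
\sqrt{(1-s)(1+3s)}\le C_r(1-rs),
\end{equation}
with equality for $s=(1+r)/(3-r)$. This proves \eqref{eq:key}. In consequence,
$$
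r^{n-1}\|(I-\QQ)\omega_n\|_1\le C_r\big(r^{n-1}\|\omega_n\|_1-r^n\|\omega_{n+1}\|_1\big),
$$
and b) follows by summation.

For c), take $\HH=\mathbb C^2$, $\HH_0=\mathbb Ce_0$ and $\Phi(\rho)=\Tr(\rho)\rho_\xi$, with $\xi=\sqrt{1-s}\,e_0+\sqrt s\,e_1$. Then
$$
f(r)(\rho_{e_0})=\frac{(I-\QQ)(\rho_\xi)}{1-rs},\qquad
\|f(r)(\rho_{e_0})\|_1=\frac{\sqrt{(1-s)(1+3s)}}{1-rs},
$$
and we choose $s$ giving equality in \eqref{eq:amgm}. The TOM is the direct sum of these examples over the rational $s\in[0,1)$.
\end{proof}

Since $\pi$ and $\tau$ are determined by $\FF$, the probabilistic use of the Schur property in \cite{GLV} is unaffected. However, $\FF$ forgets the coherences between $\HH_0$ and $\HH_0^\perp$, and we will need them. We therefore turn to amplitudes.

By a {\bf system} we mean a channel $\Phi=\sum_{i\ge0}B_i\cdot B_i^*$ together with the subspace $\HH_0$ and a {\bf marked} Kraus operator $B_0$, which may be zero. For a word $w=i_n\cdots i_1$ of length $|w|=n\ge1$, put
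$$
A_w=PB_{i_n}QB_{i_{n-1}}\cdots QB_{i_1}P,\qquad\text{so that}\qquad\mathbb A_n=\sum_{|w|=n}A_w\cdot A_w^* .
$$
Every word can be written uniquely as $u0^k$, where $u$ does not end in $0$. It can also be written uniquely as $0^kv$, where $v$ does not begin with $0$. The words $u$ and $v$ may be empty. Define
$$
\alpha^u(z)=\sum_kz^{|u|+k-1}A_{u0^k},\qquad \beta^v(z)=\sum_kz^{|v|+k-1}A_{0^kv},
$$
summing over the $k\ge0$ which give a nonempty word. The columns $\alpha=(\alpha^u)_u$ and $\beta=(\beta^v)_v$ will be called the {\bf left} and {\bf right amplitude functions}.

Apart from zeros, the entries of $\hat\alpha_{n-1}$, and those of $\hat\beta_{n-1}$, are the $A_w$ with $|w|=n$, each occurring once. Hence
\begin{equation}\label{eq:coef}
\|\hat\alpha_{n-1}\psi\|^2=\|\hat\beta_{n-1}\psi\|^2=\pi_n(\psi),\qquad\psi\in\HH_0 .
\end{equation}
In particular, $\alpha$ and $\beta$ are analytic on $\mathbb D$, with values in the operators $\HH_0\to\HH_0\otimes\ell^2$. Transfer functions indexed by words of Kraus operators appear in Gohm's work \cite{gohm}. The point here is to resum only the initial or the final run of the marked letter.

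\begin{theorem}\label{thm:schur}
The left amplitude function of any system is a Schur function. It is inner iff $\HH_0$ is recurrent.
\end{theorem}

\begin{proof}
Iterating $\|\xi\|^2=\|P\xi\|^2+\sum_i\|B_iQ\xi\|^2$ gives
\begin{equation}\label{eq:tele}
\|P\xi\|^2+\sum_{n\ge1}\sum_{i_1,\dots,i_n}\|PB_{i_n}Q\cdots B_{i_1}Q\xi\|^2\le\|\xi\|^2,\qquad\xi\in\HH .
\end{equation}
Fix $z\in\mathbb D$ and $\psi\in\HH_0$, and let $\eta=(I-zQB_0)^{-1}\psi$. Then
$$
\alpha^\emptyset(z)\psi=PB_0\eta,\qquad
\alpha^{i_n\cdots i_1}(z)\psi=z^{n-1}PB_{i_n}Q\cdots QB_{i_1}\eta\quad(i_1\ne0).
$$
Applying \eqref{eq:tele} to $\xi=B_i\eta$ for each $i\ne0$, we obtain
$$
\|\alpha(z)\psi\|^2\le\|PB_0\eta\|^2+\sum_{i\ne0}\|B_i\eta\|^2=\|\eta\|^2-\|QB_0\eta\|^2 .
$$
Since $\eta=\psi+zQB_0\eta$ is an orthogonal sum, the right side is at most $\|\psi\|^2$.

By \eqref{eq:coef}, $\pi(\psi)=\int\|\alpha(\zeta)\psi\|^2d\zeta$. For a unit vector $\psi$, this equals $1$ iff $\|\alpha(\zeta)\psi\|=1$ a.e. Letting $\psi$ run over a countable dense subset of the unit sphere proves the second statement.
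\end{proof}

The right amplitude function need not be bounded. Indeed, the next result shows that we have found all the constraints in the cases we will need. Its first part is the usual backward shift model \cite{SF}.

\begin{pro}\label{pro:real}
Up to null components:
\begin{itemize}
\item[a)] every inner function $\gamma=(\gamma^j)_{j\ge1}$ with values in the operators $\HH_0\to\HH_0\otimes\ell^2$ is the left amplitude function of a system;
\item[b)] every scalar $x\in H^2$ with $\|x\|=1$ is the right amplitude function of a system with $\dim\HH_0=1$.
\end{itemize}
\end{pro}

\begin{proof}
a) Let $\HH=H^2(\HH_0\otimes\ell^2)\ominus z\gamma H^2(\HH_0)$, and embed $\HH_0$ isometrically in $\HH$ by $\psi\mapsto\gamma\psi$. For $h=(h^j)_j\in\HH$, set
$$
B_0h=\frac{h-h(0)}z,\qquad B_jh=\gamma\,h^j(0)\quad(j\ge1).
$$
Since $B_0h\perp\gamma H^2(\HH_0)$, we have $B_0\HH\subset\HH\ominus\HH_0$. Also, $\sum_{j\ge0}\|B_jh\|^2=\|h\|^2$. As $PB_0=0$ and $QB_j=0$ for $j\geq1$, the only amplitudes which can be nonzero are $A_{j0^k}=\hat\gamma^j_k$.

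b) Let $\HH$ have orthonormal basis $(e_n)_{n\ge0}$, and let $\HH_0=\mathbb Ce_0$. Take $B_0=\sum_{n\ge1}|e_{n-1}\rangle\langle e_n|$ and $B_1=|\xi\rangle\langle e_0|$, where $\xi=\sum_n\hat x_ne_n$. The only amplitudes which can be nonzero are $A_{0^k1}=\hat x_k$.
\end{proof}

\section{Recurrence splitting rules for arbitrary subspaces}\label{sec:split}

From now on
$$
\HH=\HH_-\oplus\HH_0\oplus\HH_+,\qquad\HH_L=\HH_-\oplus\HH_0,\qquad\HH_R=\HH_0\oplus\HH_+ ,
$$
with orthogonal projections $P_\pm,P_L,P_R$, and $\PP_\pm=P_\pm\cdot P_\pm$, $\PP_L=P_L\cdot P_L$. For a TOM, the three summands are arbitrary admissible subspaces. The labels $L,R$ indicate quantities computed for channels $\Phi_L,\Phi_R$ on $\HH_L,\HH_R$. The return subspace is always $\HH_0$.

\subsection{Overlapping decompositions}

We say that $\Phi$ has an {\bf overlapping decomposition} into $\Phi_L$ and $\Phi_R$ if
$$
\Phi\PP_-=\Phi_L\PP_-,\qquad \PP_-\Phi\PP=\PP_-\Phi_L\PP,\qquad
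\Phi\PP_+=\Phi_R\PP_+,\qquad \PP_+\Phi\PP=\PP_+\Phi_R\PP .
$$
The decompositions in \cite{GLV} have these properties. A TOM is turned into a channel here by composing it with the extraction of the diagonal blocks.

Such a decomposition exists iff $\PP_\pm\Phi\PP_\mp=0$, which extends \cite[Thm.~4.1]{GLV}. Necessity is clear. For sufficiency, fix $\rho_0\in\DD(\HH_0)$, take $\Phi_L(\rho)=\PP_L\Phi(\rho)+\Tr(\PP_+\Phi(\rho))\rho_0$, and define $\Phi_R$ symmetrically.

Let $\XX=\QQ-\PP_--\PP_+$ be the projection onto the coherences between $\HH_-$ and $\HH_+$. It is a contraction, since $2\XX=\QQ-J\cdot J$ with $J=P_--P_+$.

\begin{theorem}[Decomposition rules]\label{thm:dec}
Suppose that $\Phi$ has an overlapping decomposition. Then, for every $\rho\in\DD(\HH_0)$,
$$
s_n(\rho)=s_n^L(\rho)+s_n^R(\rho),\qquad n\ge1 .
$$
Consequently \eqref{eq:GLVdec} holds, and $\HH_0$ is (positive) recurrent for $\Phi$ iff it is so for both $\Phi_L$ and $\Phi_R$. Moreover, with $\Phi_0=\PP(\Phi_L+\Phi_R-\Phi)\PP$,
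\begin{equation}\label{eq:Fdec}
\FF(z)=\FF_L(z)+\FF_R(z)-\Phi_0+z\,\PP\Phi(I-z\XX\Phi)^{-1}\XX\Phi\PP .
\end{equation}
\end{theorem}

\begin{proof}
The condition $\PP_\pm\Phi\PP_\mp=0$ means that $P_\pm B_iP_\mp=0$ for all $i$. Hence $QB_iQ$ commutes with $P_\pm$, so $\QQ\Phi\QQ$ commutes with $\PP_-$, $\PP_+$ and $\XX$. Therefore, for $n\ge1$,
$$
(\QQ\Phi)^n\PP=(\QQ\Phi\QQ)^{n-1}(\PP_-+\PP_++\XX)\Phi\PP
=(\PP_-\Phi_L)^n\PP+(\PP_+\Phi_R)^n\PP+(\XX\Phi)^n\PP .
$$
The range of $\XX$ consists of traceless operators, which gives the identity for $s_n$. Letting $n\to\infty$ in this identity, or summing it over $n$, yields \eqref{eq:GLVdec}. Applying $z^n\PP\Phi$ to the last display and summing yields \eqref{eq:Fdec}.
\end{proof}

The last term of \eqref{eq:Fdec} is absent for sums of sites, but not in general. For instance, let $\HH_0=\operatorname{span}\{e_1,e_2\}$ and $\HH_\pm=\mathbb Ce_\pm$, and consider the unitary exchanging $e_1\leftrightarrow e_-$ and $e_2\leftrightarrow e_+$. That term then carries all the off-diagonal part of the returning state.

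\subsection{Overlapping factorizations}

An {\bf overlapping factorization} is a product $\Phi=\widetilde\Phi_L\widetilde\Phi_R$ of channels, or of TOMs, with the following properties. The factor $\widetilde\Phi_L$ restricts to a channel (or TOM) $\Phi_L$ on $\HH_L$ and fixes every state supported on $\HH_+$. The factor $\widetilde\Phi_R$ restricts to $\Phi_R$ on $\HH_R$ and fixes every state supported on $\HH_-$.

For sums of sites this is the definition in \cite{GLV}. In general, $\Phi_L$ does not determine $\widetilde\Phi_L$, and the missing datum is a marked Kraus operator. For channels, this is a special case of \AA berg's description of gluings \cite{aberg}.

\begin{lemma}\label{lem:normal}
The factors of an overlapping factorization of a channel have Kraus operators
\begin{equation}\label{eq:normal}
\widetilde L_i=L_i\oplus\delta_{i0}I_+,\qquad \widetilde R_j=\delta_{j0}I_-\oplus R_j,\qquad i,j\ge0,
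\end{equation}
where $L_i$ and $R_j$ are Kraus operators for $\Phi_L$ and $\Phi_R$. Conversely, any two systems on $\HH_L$ and $\HH_R$ define an overlapping factorization by \eqref{eq:normal}.

For a TOM, the factors agree on block diagonal operators with channels of the form \eqref{eq:normal} in which $L_0$ and $R_0$ are block diagonal. Passing to these channels does not affect recurrence or positive recurrence.
\end{lemma}

\begin{proof}
The Kraus operators $K_i$ of $\widetilde\Phi_L$ leave $\HH_L$ invariant. For $\phi\in\HH_+$, the identity $\sum_iK_i\rho_\phi K_i^*=\rho_\phi$ forces $K_i\phi\in\mathbb C\phi$. Thus $K_i=c_iI$ on $\HH_+$, with $\sum_i|c_i|^2=1$. A unitary change of Kraus operators takes $(c_i)$ to $(1,0,0,\dots)$. If $\HH_+=\{0\}$, we may take $L_0=0$. The right factor is analogous, and the converse is immediate.

For a TOM, the Kraus operators of the off-diagonal entries of $\widetilde\Phi_L$ vanish on $\HH_+$, and the previous argument applies to each diagonal entry. Replacing the marked operators of all the sites by their direct sum does not alter the action on block diagonal operators. Each resulting Kraus operator is either block diagonal or goes from one site to one site. Hence the dual channels also preserve block diagonal operators, so that $s_n(\rho)$ depends only on the diagonal blocks of $\rho$.
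\end{proof}

We may therefore speak of the left and right systems of a factorization. From now on, $\alpha$ is the \emph{left} amplitude function of the \emph{left} system, and $\beta$ is the \emph{right} amplitude function of the \emph{right} system. Consider the completely positive maps
$$
\FF_L[z]=\sum_u\alpha^u(z)\cdot\alpha^u(z)^*,\qquad \FF_R[z]=\sum_v\beta^v(z)\cdot\beta^v(z)^* .
$$
By Parseval's identity, $\FF_{L,R}(r^2)=\int\FF_{L,R}[r\zeta]\,d\zeta$ for $0\le r<1$.

To deal with boundary values, let $\mathcal X$ be the Hilbert space of square summable families $y=(y^v)_v$ of Hilbert--Schmidt operators on $\HH_0$, and write $yy^*=\sum_vy^v(y^v)^*$. An operator $K$ defined on $\HH_0$ acts on $\mathcal X$ by left multiplication, and $\|Ky\|^2=\Tr(Kyy^*K^*)$. Given $\rho\in\DD(\HH_0)$, set
$$
x(z)=\big(\beta^v(z)\rho^{1/2}\big)_v,\qquad\sigma_\zeta=x(\zeta)x(\zeta)^* .
$$
Then $x\in H^2(\mathcal X)$ and
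\begin{equation}\label{eq:x}
\hat x_{n-1}\hat x_{n-1}^*=\mathbb A^R_n(\rho),\qquad
\int\sigma_\zeta\,d\zeta=\sum_n\mathbb A_n^R(\rho)=:\FF_R(1)(\rho).
\end{equation}
Thus $\sigma_\zeta$ resolves into frequencies the unnormalized state in which the right system returns.

On the left side, write $y_{(k)}(z)=\sum_{m\ge0}\hat y_{m+k}z^m$ for the backward shifts of a function $y$. The functions $\alpha_{(k)}$ are bounded. For $\sigma\ge0$ put
$$
\pi_L^\zeta(\sigma)=\Tr\big(\alpha(\zeta)\sigma\alpha(\zeta)^*\big),\qquad
d_L^\zeta(\sigma)=\sum_{k\ge1}\Tr\big(\alpha_{(k)}(\zeta)\,\sigma\,\alpha_{(k)}(\zeta)^*\big).
$$
For a fixed state $\sigma$, \eqref{eq:coef} gives
\begin{equation}\label{eq:aver}
\int\pi_L^\zeta(\sigma)\,d\zeta=\pi_L(\sigma),\qquad
\int d_L^\zeta(\sigma)\,d\zeta=\tau_L(\sigma)-1\quad\text{if }\pi_L(\sigma)=1 .
\end{equation}
Finally, $y_{\le N}$ denotes the Taylor polynomial of degree $N$ of $y$.

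\begin{theorem}[Factorization rules]\label{thm:fac}
Suppose that $\Phi$ has an overlapping factorization, and let $\rho\in\DD(\HH_0)$.
\begin{itemize}
\item[a)] The probability $\pi_N(\rho)$ is the squared norm of the coefficient of $z^{N-1}$ in $\alpha(z)x(z)$, and
$$
\FF(r^2)=\int\FF_L[r\zeta]\,\FF_R[r\zeta]\,d\zeta,\qquad0\le r<1 .
$$
\item[b)] The return probability is
$$
\pi(\rho)=\int\pi_L^\zeta(\sigma_\zeta)\,d\zeta .
$$
Hence $\pi(\rho)\le\pi_R(\rho)$, with equality if $\HH_0$ is recurrent for $\Phi_L$. If $\dim\HH_0=1$, then $\HH_0$ is recurrent for $\Phi$ iff it is recurrent for both $\Phi_L$ and $\Phi_R$.
\item[c)] The expected return time is
$$
\tau(\rho)=\tau_R(\rho)+\int d_L^\zeta(\sigma_\zeta)\,d\zeta+\sum_{N\ge0}\big(\|x_{\le N}\|^2-\|\alpha x_{\le N}\|^2\big).
$$
The terms of the last series are non-negative, and they vanish if $\HH_0$ is recurrent for $\Phi_L$.
\end{itemize}
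\end{theorem}

\begin{proof}
The channel $\Phi$ has Kraus operators $B_{ij}=\widetilde L_i\widetilde R_j$. Extending $L_i$ and $R_j$ by zero, we have
$$
\begin{aligned}
P_+B_{ij}P_-&=0,&\qquad P_+B_{ij}P_R&=\delta_{i0}P_+R_j,\\
P_LB_{ij}P_-&=\delta_{j0}L_iP_-,&\qquad P_LB_{ij}P_R&=L_iPR_j .
\end{aligned}
$$
Insert $Q=P_-+P_+$ into the amplitude $PB_{i_Nj_N}Q\cdots QB_{i_1j_1}P$. By the first identity, a term can survive only if, for some $1\le n\le N$, the first $n-1$ steps are followed by $P_+$ and the steps $n,\dots,N-1$ are followed by $P_-$. By the other three identities, this term equals
$$
A^L_{i_N\cdots i_n}\,A^R_{j_n\cdots j_1}
$$
if $i_1=\dots=i_{n-1}=0$ and $j_{n+1}=\dots=j_N=0$, and it is zero otherwise.

Write $i_N\cdots i_1=u0^{N-|u|}$ and $j_N\cdots j_1=0^{N-|v|}v$ as in Section~\ref{sec:schur}, and put $m=N+1-n$. The conditions on the letters become $m\ge|u|$ and $n\ge|v|$. The amplitude is therefore
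$$
\sum_{\substack{m+n=N+1\\ m\ge\max(|u|,1),\ n\ge\max(|v|,1)}}A^L_{u0^{m-|u|}}\,A^R_{0^{n-|v|}v},
$$
which is the coefficient of $z^{N-1}$ in $\alpha^u(z)\beta^v(z)$. The words of length $N$ for $\Phi$ correspond bijectively to the pairs $(u,v)$ with $|u|,|v|\le N$, and for all other pairs that coefficient is zero. Together with Parseval's identity, this proves a).

It follows that $\pi(\rho)=\|\alpha x\|^2=\int\|\alpha(\zeta)x(\zeta)\|^2d\zeta$, which is the formula in b). Since $\pi_R(\rho)=\|x\|^2$, the comparison with $\pi_R$ comes from Theorem~\ref{thm:schur}. Suppose that $\dim\HH_0=1$ and $\pi=1$. Then $\|x\|=1$, and $\|\alpha(\zeta)\|=1$ at almost every point where $x(\zeta)\ne0$. A nonzero $H^2$ function is nonzero a.e., so $\alpha$ is inner. This completes b).

For c), note that $(\alpha x)_{\le N}=(\alpha x_{\le N})_{\le N}$. Moreover, for $k\ge1$, the coefficient of $z^{N+k}$ in $\alpha x_{\le N}$ is
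$$
\sum_{n\le N}\hat\alpha_{N+k-n}\hat x_n=\widehat{(\alpha_{(k)}x)}_N .
$$
By a), $s_{N+1}(\rho)=1-\|(\alpha x)_{\le N}\|^2$, while $s^R_{N+1}(\rho)=1-\|x_{\le N}\|^2$. Hence
$$
s_{N+1}(\rho)=s^R_{N+1}(\rho)+\big(\|x_{\le N}\|^2-\|\alpha x_{\le N}\|^2\big)+\sum_{k\ge1}\big\|\widehat{(\alpha_{(k)}x)}_N\big\|^2 .
$$
By Theorem~\ref{thm:schur}, the middle term is non-negative, and it is zero in the recurrent case. It remains to sum over $N\ge0$ and to use
\begin{equation}\label{eq:delay}
\sum_{k\ge1}\|\alpha_{(k)}x\|^2=\int d_L^\zeta(\sigma_\zeta)\,d\zeta .\qedhere
\end{equation}
\end{proof}

For inner $\alpha$, the passage from a) to c) is a vector valued form of Carleson's formula for the Dirichlet integral of a product, with $d_L^\zeta$ playing the role of the local Dirichlet integral \cite{carleson,RS}.

\begin{remark}
If $P_-L_0P=0$, then each $\alpha^u$ is a monomial, so $\FF_L[z]=\FF_L(|z|^2)$ and the functionals $\pi_L^\zeta$, $d_L^\zeta$ do not depend on $\zeta$. If $PR_0P_+=0$, the same happens to $\beta^v$, $\FF_R[z]$ and $\sigma_\zeta$. In either case Theorem~\ref{thm:fac} reduces to $\FF=\FF_L\FF_R$ and \eqref{eq:GLVfac}. This covers \cite[Thm.~3.4]{GLV}, because a block diagonal $L_0$ commutes with the projection onto a sum of sites. At the other extreme, if $L_0$ and $R_0$ are unitary, then $\alpha$ and $\beta$ each have a single nonzero component, and $\alpha\beta$ is the factorization of \cite{CGVWW}.

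Theorems~\ref{thm:dec} and \ref{thm:fac} also extend to every subspace the invariance principle of \cite[Remark~3.5]{GLV}: no change of the left system which keeps it recurrent can modify $\pi(\rho)$.
\end{remark}

\begin{remark}
One may also keep a sum of sites $\HH_0$ as the overlap of a TOM, and ask for the return to a smaller admissible subspace $\mathcal K\subset\HH_0$. This needs no new idea. Let $\PP_{\mathcal K}$ and $\QQ'$ be the compressions to $\mathcal K$ and $\HH_0\ominus\mathcal K$. On block diagonal operators, the compression to $\mathcal K^\perp$ is $\QQ+\QQ'$. Expanding $((\QQ+\QQ')\Phi)^n$ and grouping the factors between consecutive occurrences of $\QQ'$ gives
$$
\FF_{\mathcal K}(z)=\PP_{\mathcal K}\FF(z)\big(I-z\QQ'\FF(z)\big)^{-1}\PP_{\mathcal K},
$$
where one can insert the splitting of $\FF$.
\end{remark}

\begin{example}\label{ex:qutrit}
Let $\HH$ have orthonormal basis $e_-,e_0,e_+$, spanning the three summands. On the right take
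$$
R_0=|e_0\rangle\langle e_+|,\qquad R_1=\tfrac1{\sqrt2}|e_0+e_+\rangle\langle e_0| .
$$
Then $x=(1+z)/\sqrt2$, $\sigma_\zeta=1+\operatorname{Re}\zeta$ and $\tau_R=3/2$. On the left take $\lambda\in(-1,1)$ and the unitary given in the basis $e_0,e_-$ by
$$
L_0=\begin{bmatrix}-\lambda&\sqrt{1-\lambda^2}\\ \sqrt{1-\lambda^2}&\lambda\end{bmatrix}.
$$
Then $\alpha$ is the Blaschke factor $\varphi_\lambda(z)=(z-\lambda)/(1-\bar\lambda z)$. For any $\lambda\in\mathbb D$ and $k\geq1$ we have $(\varphi_\lambda)_{(k)}=\bar\lambda^{k-1}(1-|\lambda|^2)/(1-\bar\lambda z)$, so that
\begin{equation}\label{eq:poisson}
\sum_{k\ge1}|(\varphi_\lambda)_{(k)}(\zeta)|^2=\frac{1-|\lambda|^2}{|1-\bar\lambda\zeta|^2}=:\mathcal P_\lambda(\zeta)
\end{equation}
is the Poisson kernel. Thus $\tau_L=2$, and Theorem~\ref{thm:fac} gives
$$
\tau=\frac32+\int\mathcal P_\lambda(\zeta)(1+\operatorname{Re}\zeta)\,d\zeta=\frac52+\lambda ,
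$$
whereas \eqref{eq:GLVfac} would give $5/2$. As a check, iterating $\QQ\Phi$ directly yields $s_1=1-\lambda^2/2$ and $s_n=\frac12\lambda^{2n-4}(1-\lambda^2)(1+\lambda)^2$ for $n\ge2$, with the same value of $\tau$. \hfill$\Diamond$
\end{example}

\section{Positive recurrence under overlapping factorizations}\label{sec:pos}

In Example~\ref{ex:qutrit}, interference almost doubles the time spent on the left when $\lambda$ is close to $1$. We now determine how large this effect can be. We call a system (positive) recurrent when $\HH_0$ is so for it.

Fix a right system and a state $\rho$ with $\tau_R(\rho)<\infty$, and define
$$
\kappa(\rho)=\inf\{\Tr\Sigma:\ \Sigma\in\II(\HH_0),\ \sigma_\zeta\le\Sigma\text{ for a.e. }\zeta\},
$$
with $\inf\emptyset=\infty$. By \eqref{eq:x}, $\kappa(\rho)\ge1$. If $\dim\HH_0=1$, then $\kappa=\sup_{\mathbb D}\|x(z)\|^2$.

We will use the duality for minimum error state discrimination \cite[Sect.~3.1.2]{watrous}. It states that, for positive operators $\omega_1,\dots,\omega_n$ on a finite-dimensional space,
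\begin{equation}\label{eq:dual}
\max\Big\{\sum_j\Tr(E_j\omega_j):E_j\ge0,\ \sum_jE_j=I\Big\}=\min\{\Tr\Sigma:\Sigma\ge\omega_1,\dots,\omega_n\}.
\end{equation}

\begin{theorem}[Optimal bound for the expected return time]\label{thm:kappa}
With the above notation:
\begin{itemize}
\item[a)] If $\kappa(\rho)<\infty$, every positive recurrent left system satisfies
$$
\tau(\rho)\le\tau_R(\rho)+\kappa(\rho)\,(T_L-1).
$$
\item[b)] The supremum of $\tau(\rho)-\tau_R(\rho)$ over the left systems with $\tau_L\equiv2$ equals $\kappa(\rho)$. If $\kappa(\rho)=\infty$, one of these systems gives $\tau(\rho)=\infty$.
\item[c)] We have $\kappa(\rho)=1$ iff $\sigma_\zeta$ is a.e. constant. Moreover, $\kappa(\rho)\le\big(\sum_n\sqrt{\pi_n^R(\rho)}\big)^2$, and for every return time distribution with finite mean some right system gives equality.
\end{itemize}
Consequently, $\tau(\rho)$ is finite for every positive recurrent left system iff $\kappa(\rho)<\infty$. The rule for $\tau(\rho)$ in \eqref{eq:GLVfac} holds for every recurrent left system iff $\sigma_\zeta$ is a.e. constant.
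\end{theorem}

\begin{proof}
a) If $\sigma_\zeta\le\Sigma$ a.e., then Theorem~\ref{thm:fac} and \eqref{eq:aver} give
$$
\tau(\rho)-\tau_R(\rho)\le\int d_L^\zeta(\Sigma)\,d\zeta\le(T_L-1)\Tr\Sigma .
$$

b) Take countably many points $\lambda_j\in\mathbb D$ and positive operators $E_j$ on $\HH_0$ with $\sum_jE_j=I$. The column $(\varphi_{\lambda_j}E_j^{1/2})_j$ is inner, so by Proposition~\ref{pro:real} it is the left amplitude function of a recurrent system. By \eqref{eq:poisson}, $d_L^\zeta(\sigma)=\sum_j\mathcal P_{\lambda_j}(\zeta)\Tr(E_j\sigma)$. Hence $\tau_L\equiv2$ and
\begin{equation}\label{eq:povm}
\tau(\rho)-\tau_R(\rho)=\sum_j\Tr\big(E_j\sigma[\lambda_j]\big),\qquad
\sigma[\lambda]:=\int\mathcal P_\lambda(\zeta)\,\sigma_\zeta\,d\zeta .
\end{equation}
Let $\kappa'$ be the supremum of \eqref{eq:povm} over all these choices. By a), $\kappa'\le\kappa(\rho)$.

Suppose that $\kappa'<\infty$. Choose $(\lambda_j)$ dense in $\mathbb D$, and finite rank orthogonal projections $P_n\uparrow P$. By \eqref{eq:dual}, there is an operator $\Sigma_n$ on $\operatorname{ran}P_n$ such that
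$$
\Sigma_n\ge P_n\sigma[\lambda_j]P_n\quad(j\le n),\qquad\Tr\Sigma_n\le\kappa' .
$$
Indeed, adding $P-P_n$ to one of the optimal $E_j$ produces a choice allowed in \eqref{eq:povm} without decreasing the sum. A subsequence of $\Sigma_n$ converges in the weak operator topology to some $\Sigma\ge0$, and $\Tr\Sigma\le\kappa'$ by Fatou's lemma. We get $\Sigma\ge\sigma[\lambda_j]$ for all $j$, so $\Sigma\ge\sigma[\lambda]$ on $\mathbb D$ by continuity. Now take radial limits of the Poisson integrals $\langle\phi|\sigma[\lambda]\phi\rangle$, with $\phi$ in a countable dense set. This gives $\Sigma\ge\sigma_\zeta$ a.e. Therefore $\kappa(\rho)=\kappa'$, and the infimum defining $\kappa(\rho)$ is attained.

If $\kappa'=\infty$, pick for each $n\ge1$ a family $(\lambda_{n,j},E_{n,j})_j$ for which \eqref{eq:povm} exceeds $2^n$. The family $(\lambda_{n,j},2^{-n}E_{n,j})_{n,j}$ then gives $\tau(\rho)=\infty$.

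c) If $\kappa(\rho)=1$ and $\Sigma$ is a minimizer, then $\Sigma-\sigma_\zeta\ge0$ has zero mean trace, so $\sigma_\zeta=\Sigma$ a.e. The converse is clear. Next, let $p_n=\pi_n^R(\rho)$ and assume that $c=\sum_n\sqrt{p_n}$ is finite. By \eqref{eq:x} and the Cauchy--Schwarz inequality,
$$
\langle\phi|\sigma_\zeta\phi\rangle\le\Big(\sum_n\langle\phi|\mathbb A_n^R(\rho)\phi\rangle^{1/2}\Big)^2
\le c\sum_{p_n>0}p_n^{-1/2}\langle\phi|\mathbb A_n^R(\rho)\phi\rangle .
$$
So $\sigma_\zeta$ is dominated by an operator of trace $c^2$. Equality holds for the system of Proposition~\ref{pro:real}.b) with $x=\sum_n\sqrt{p_n}z^{n-1}$, whether $c$ is finite or not.

The final assertions follow from a)--c) and \eqref{eq:aver}.
\end{proof}

\begin{example}
Let $p_n$ be proportional to $(n\log(n+1))^{-2}$. Then $\sum_nnp_n<\infty$, while $\sum_n\sqrt{p_n}=\infty$. Theorem~\ref{thm:kappa} yields an overlapping factorization with $\dim\HH_0=1$ and
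$$
\tau_L=2,\qquad\tau_R<\infty,\qquad\pi=1,\qquad\tau=\infty .
$$
Thus the implication from the parts to the whole in \cite[Thm.~3.4.b)]{GLV} does not extend to general subspaces. \hfill$\Diamond$
\end{example}

That implication does survive in the usual setting of open quantum walks, even on infinite graphs.

\begin{cor}
Consider an overlapping factorization of a TOM with finite-dimensional sites, and let $\dim\HH_0<\infty$. If $\HH_0$ is positive recurrent for $\Phi_L$ and $\Phi_R$, then it is positive recurrent for $\Phi$.
\end{cor}

\begin{proof}
Let $G(z)=\sum_{k\ge0}z^kP(R_0P_+)^k$. Since $R_0$, $P$ and $P_+$ are block diagonal, $G$ lives on the finitely many sites which meet $\HH_0$, so it is a rational matrix function. Its entries lie in $H^2$ by \eqref{eq:tele}. Hence they have no poles in the closed disk, and $C=\sup_{\mathbb D}\|G(z)\|<\infty$. Now
$$
\beta^\emptyset(z)=G(z)R_0P,\qquad
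\beta^{j_n\cdots j_1}(z)=z^{n-1}G(z)R_{j_n}P_+\cdots P_+R_{j_1}P\quad(j_n\ne0).
$$
Therefore $\|x(z)\|^2\le C^2\sum_{n\ge1}s^R_{n-1}(\rho)=C^2\tau_R(\rho)$. Since $\sigma_\zeta\le\|x(\zeta)\|^2P$, we find that $\kappa(\rho)\le C^2\tau_R(\rho)\dim\HH_0$, and Theorem~\ref{thm:kappa}.a) applies.
\end{proof}

Theorem~\ref{thm:kappa} puts the whole burden on the right system. Our last theorem describes how it can be shared between the two sides.

\begin{theorem}[Criterion in terms of return time distributions]\label{thm:laws}
Let $(p_n)_{n\ge1}$ be a probability distribution with finite mean, and let $(t_m)_{m\ge1}$ be a non-negative, non-increasing and summable sequence. Put $X_m=\sum_{n\le m}\sqrt{p_n}$. The following statements are equivalent:
\begin{enumerate}
\item $\sum_mt_mX_m^2<\infty$.
\item $\tau(\rho)<\infty$ for every overlapping factorization and every $\rho\in\DD(\HH_0)$ such that $\pi_n^R(\rho)=p_n$ for all $n$, and $s_m^L\le t_m$ on $\DD(\HH_0)$ for all $m$.
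\item Statement (2) holds for the factorizations with $\dim\HH_0=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). The left system is recurrent because $t_m\to0$. By \eqref{eq:coef},
$$
\sum_{k\ge1}\|\hat\alpha_{m-1+k}\,y\|^2=s_m^L(yy^*)\le t_m\|y\|^2,\qquad y\in\mathcal X .
$$
The coefficient of $z^{N-1}$ in $\alpha_{(k)}x$ is $\sum_{m+n=N+1}\hat\alpha_{m-1+k}\hat x_{n-1}$, where $m,n\ge1$. Theorem~\ref{thm:fac}, \eqref{eq:delay} and Minkowski's inequality in the index $k$ give
$$
\tau(\rho)-\tau_R(\rho)\le\sum_{N\ge1}\Big(\sum_{m+n=N+1}\sqrt{t_mp_n}\Big)^2 .
$$
We split the inner sum in two. The terms with $n\le m$ add up to at most $\sqrt{t_\mu}X_\mu$, where $\mu=\lceil(N+1)/2\rceil$, and each $\mu$ arises from at most two values of $N$. By the Cauchy--Schwarz inequality, the square of the sum of the terms with $n>m$ is at most
$$
\Big(\sum_mt_m\Big)\sum_{(N+1)/2<n\le N}p_n ,
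$$
and each $n$ occurs here for $n-1$ values of $N$. Altogether,
$$
\tau(\rho)\le\tau_R(\rho)+4\sum_mt_mX_m^2+2\big(\tau_R(\rho)-1\big)\sum_mt_m<\infty .
$$

(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1). Take the right system with $x=\sum_n\sqrt{p_n}z^{n-1}$. To build the left system, let
$$
g_M(z)=\frac{z+z^2+\dots+z^M}{2M},\qquad M\ge1,
$$
so that $|g_M|\le1/2$ on the circle and $\|g_M\|^2=1/(4M)$. By the Fej\'er--Riesz theorem, there is a polynomial $h_M$ of degree at most $M$, with no zeros in the closed disk, such that $|g_M|^2+|h_M|^2=1$ on the circle. Then
$$
\log|h_M(0)|^2=\int\log(1-|g_M|^2)\,d\zeta\ge-2\|g_M\|^2=-\frac1{2M}.
$$
Thus $|h_M(0)|^2\ge1-1/(2M)$. It follows that the squared moduli of the coefficients of positive degree of $g_M$ and $h_M$ add up to at most $1/(2M)$.

Put $\epsilon_M=cM(t_M-t_{M+1})$, with $c\in(0,1]$ chosen so that $\sum_M\epsilon_M=c\sum_mt_m\le1$. Let $\alpha$ be the column formed by all the $\sqrt{\epsilon_M}\,g_M$, all the $\sqrt{\epsilon_M}\,h_M$, and the constant $(1-\sum_M\epsilon_M)^{1/2}$. It is inner, so it is the left amplitude function of a recurrent system. For this system,
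$$
s_m^L=\sum_{k\ge m}\|\hat\alpha_k\|^2\le\sum_{M\ge m}\frac{\epsilon_M}{2M}\le t_m .
$$
By (3), $\tau<\infty$.

If $m-1+k\le M$, the coefficient of $z^{m-1}$ in $(g_M)_{(k)}x$ equals $X_m/(2M)$. Hence
$$
\sum_{k\ge1}\|(g_M)_{(k)}x\|^2\ge\frac1{4M^2}\sum_{m=1}^M(M-m+1)X_m^2\ge\frac1{32}X_{\lceil M/2\rceil}^2 .
$$
The Cauchy--Schwarz inequality gives
$$
(X_M-X_{\lceil M/2\rceil})^2\le\tau_R\sum_{\lceil M/2\rceil<n\le M}\frac1n\le\tau_R ,
$$
so $X_{\lceil M/2\rceil}^2\ge\frac12X_M^2-\tau_R$. By Theorem~\ref{thm:fac} and \eqref{eq:delay}, the finiteness of $\tau$ now implies that $\sum_M\epsilon_MX_M^2<\infty$. Finally,
$$
\sum_M\epsilon_MX_M^2\ge c\sum_M(t_M-t_{M+1})\sum_{m\le M}X_m^2=c\sum_mt_mX_m^2 .\qedhere
$$
\end{proof}

\begin{cor}
Let $\dim\HH_0<\infty$, and suppose that $\HH_0$ is positive recurrent for $\Phi_L$ and $\Phi_R$. It is positive recurrent for $\Phi$ if one of the following conditions holds for all $\rho\in\DD(\HH_0)$:
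\begin{itemize}
\item[(i)] $\sum_n\sqrt{\pi_n^R(\rho)}<\infty$.
\item[(ii)] $\sum_{m\ge N}s_m^L(\rho)=O(1/\log N)$.
\item[(iii)] $\sum_nn\log^a(n+1)\,\pi_n^L(\rho)<\infty$ and $\sum_nn\log^b(n+1)\,\pi_n^R(\rho)<\infty$, where $a,b\ge0$ are fixed exponents with $a+b\ge1$ and $(a,b)\ne(0,1)$.
\end{itemize}
These conditions are optimal already for $\dim\HH_0=1$. Precisely, there is a factorization with positive recurrent factors and $\tau=\infty$ in each of the following cases: with $(\pi_n^R)$ any distribution of finite mean violating (i); with $(s_m^L)$ dominated by any given non-increasing summable sequence violating (ii); and with both moments in (iii) finite, for any other pair $a,b\ge0$.
\end{cor}

\begin{proof}
Condition (i) and its optimality are contained in Theorem~\ref{thm:kappa}. For the sufficiency of the others we apply Theorem~\ref{thm:laws} with $p_n=\pi_n^R(\rho)$ and $t_m=\sum_js_m^L(e_j)$, where $(e_j)$ is an orthonormal basis of $\HH_0$.

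Muckenhoupt's criterion \cite{muck} states that the Hardy inequality
$$
\sum_mt_m\Big(\sum_{n\le m}y_n\Big)^2\le C\sum_nny_n^2,\qquad y_n\ge0,
$$
holds for some $C$ iff $\big(\sum_{m\ge N}t_m\big)\big(\sum_{n\le N}1/n\big)$ is bounded in $N$. Taking $y_n=\sqrt{p_n}$ proves that (ii) suffices. If a sequence $(t_m)$ violates this bound, the uniform boundedness principle provides $y$ for which the right side is finite and the left side is infinite. Theorem~\ref{thm:laws} then applies with $p_n$ proportional to $y_n^2$.

The first moment condition in (iii) is equivalent to $\sum_ms_m^L(\rho)\log^a(m+1)<\infty$. The second one and the Cauchy--Schwarz inequality give
$$
X_m^2\le C\sum_{n\le m}\frac1{n\log^b(n+1)},
$$
which is $O(\log^a(m+1))$ for the stated exponents. So (iii) suffices.

If $a+b<1$, choose $q$ with $1+b<2q<2-a$. Take $p_n$ proportional to $n^{-2}\log^{-2q}(n+1)$, and $t_m=m^{-1}\log^{2q-3}(m+1)$. Both moment conditions hold, while $t_mX_m^2$ is of order $1/(m\log m)$, so Theorem~\ref{thm:laws} gives a factorization with $\tau=\infty$. If $(a,b)=(0,1)$, take $p_n$ proportional to $(n\log n\log\log n)^{-2}$ for $n\ge3$. This distribution has the required moment and violates (i).
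\end{proof}

\end{document}
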